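\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PV}{\mathsf{PV}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\Ppoly}{\mathsf{P/poly}}
\newcommand{\MAX}{\mathsf{MAX}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\bit}{\mathit{bit}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\score}{\mathrm{sc}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\bf Non-signaling teachers\\ and surjective local witness models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
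Under Kraj\'i\v{c}ek's hardness hypothesis, Heil and M\"uller end extend any model of true arithmetic so that a proof complexity generator hits one given infinite $\NP$ set. Under the same hypothesis we make it hit, in addition, all unbounded $\NP$ sets of the extension. Assuming only $\NP\cap\coNP\not\subseteq\Ppoly$, we find a generator and an end extension in which its range contains every sufficiently large number. Under exponential hardness such models can satisfy collection of length $n^{o(1)}$, and this is optimal. The main tool is a duality theorem for student-teacher computations.
\end{abstract}

\section{Introduction}

We study models of $\forall\PV$, the set of universal sentences true in $\N$ in the language $\PV$, which has $<$ and a symbol for each polynomial time function. We construct models in which a proof complexity generator is onto from some point on.

\paragraph{Proof complexity generators}
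In this paper a {\em generator} is a function $g:\N\to\N$ with $|g(x)|=|x|+1$ whose bitgraph is in $\NP$. Thus every true statement $\bit(g(x),i)=\beta$ has a short, efficiently checkable {\em witness}. Generators were introduced in \cite{abrw,krawphp} as a source of hard tautologies; see the monograph~\cite{krapcg}. Kraj\'i\v{c}ek \cite{krajml} conjectured that the range $\im(g)$ of some generator meets every infinite set in $\NP$. This would imply $\NP\neq\coNP$.

\paragraph{Local witness models}
Let $N\models\forall\PV$. Call $y\in N$ a {\em value of $g$} if there is $x\in N$ of length $|y|-1$ such that, for every $i\le|x|$ in $N$, the statement $\bit(g(x),i)=\bit(y,i)$ has a witness in $N$.

\begin{df}
$N$ is a {\em local witness model for $g$ and $R\in\NP$} if, in $N$, some element of $R$ is a value of $g$. For $A\subseteq N$, we say that $N$ {\em satisfies the conjecture for $g$ over $A$} if every unbounded subset of $N$ defined by a bounded existential formula with parameters from $A$ contains a value of $g$.
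\end{df}

Such models come from lower bounds for student-teacher computations \cite{kps}. Fix $b$ of length $n+1$. In the task $(\mathrm T_b)$ a student, given by circuits, receives $x$ of length $n$ and proposes positions $i\le n$. It succeeds if $\bit(g(x),i)\neq\bit(b,i)$. Otherwise the teacher returns a witness for the equality, and the student tries again. To {\em solve} the task, it must succeed for all $x$ and all replies.
\begin{quote}
(H) \em For all $c,d$, all large $n$ and all $b$ of length $n+1$, no student of size $\le n^d$ solves $(\mathrm T_b)$ in $c$ rounds.
\end{quote}
Kraj\'i\v{c}ek \cite{krajml} proved (H) for the Nisan-Wigderson generator based on a hard bit of a one-way permutation, and deduced that each infinite $R\in\NP$ has a local witness model. Heil and M\"uller \cite[Theorem~2]{hm} showed that, under (H), this model can be a proper 1-elementary end extension of any given $M\equiv\N$. They ask for an end extension that handles all $\NP$ sets, for a model that handles $\NP$ sets with parameters, and for models with sharply bounded collection \cite[Section~5]{hm}.

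Let (H$^*$) be (H) for students who choose the bits of $b$ as they go. Such a student proposes pairs $(i,\beta)$, jointly consistent with some number of length $n+1$, and succeeds if $\bit(g(x),i)\ne\beta$. Kraj\'i\v{c}ek's generator satisfies (H$^*$) under his original assumption (Lemma~\ref{lem:nw}).

\begin{thm}\label{thm:main}
Let $g$ satisfy \textup{(H)}, let $R\in\NP$ be infinite and $M\equiv\N$. Then $M$ has a proper 1-elementary end extension $N$ which is a local witness model for $g$ and $R$, and such that:
\begin{enumerate}\itemsep=0pt
\item[\textup{(a)}] $N$ satisfies the conjecture for $g$ over $M$.
\item[\textup{(b)}] If $g$ satisfies \textup{(H$^*$)}, then every sufficiently large element of $N$ is a value of $g$. In particular, $N$ satisfies the conjecture for $g$ over $N$.
\end{enumerate}
\end{thm}

We also determine exactly when these hypotheses can be met. Neither cryptography nor average-case hardness is needed. For $L\subseteq\N$ let $S_L(\ell)$ be the least size of a circuit that decides $L$ on the numbers below $2^\ell$.

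\begin{thm}\label{thm:hyp}
The following are equivalent.
\begin{enumerate}\itemsep=0pt
\item Some generator satisfies \textup{(H$^*$)}.
\item Some generator satisfies \textup{(H)}.
\item Some $L\in\NP\cap\coNP$ has $S_L(\ell)=\ell^{\omega(1)}$.
\end{enumerate}
\end{thm}

The proofs give two further results. If no $R$ is prescribed, then $\NP\cap\coNP\not\subseteq\Ppoly$ already yields a generator and an end extension as in (b) (Corollary~\ref{cor:io}). Under exponential hardness, $N$ can satisfy collection and strict $\Sigma^b_1$-induction of length $|x|^{o(1)}$ (Corollary~\ref{cor:coll}). The next theorem shows that these results are tight.

\begin{thm}\label{thm:limits}
Assume that some generator satisfies \textup{(H)}.
\begin{enumerate}\itemsep=0pt
\item[\textup{(a)}] There are $g$ satisfying \textup{(H$^*$)} and an infinite $R\in\P$ such that no local witness model for $g$ and $R$ satisfies collection of length $|x|^\epsilon$, for any rational $\epsilon>0$.
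\item[\textup{(b)}] There is $g'$ satisfying \textup{(H)} such that no $N\models\forall\PV$ satisfies the conjecture for $g'$ over~$N$.
\item[\textup{(c)}] For any generator $g$, a single model can be a local witness model for $g$ and all infinite $R\in\NP$ only if $\im(g)$ really meets all of them.
\end{enumerate}
\end{thm}

Part (c) explains why Theorem~\ref{thm:main} speaks of sets that are unbounded {\em in $N$}; Remark~\ref{rem:or} compares this with \cite[Corollary~18]{hm}. Part (a) shows that (H) alone cannot produce models with sharply bounded collection. It does not exclude such models for particular generators, and we do not prove the conjecture itself.

Earlier, Kraj\'i\v{c}ek \cite{krasmall} made the truth table generator onto, at one length, in a model of $\forall\PV$. He assumed $\P\subseteq\mathsf{SIZE}(n^d)$ for some $d$, which is commonly disbelieved. The results of \cite{ilw,rwz} give models in which some nonstandard stretching circuit is onto, under cryptographic assumptions. Short induction was separated from collection in \cite{garlik,jt}.

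\paragraph{Non-signaling teachers}
To provide many preimages, the teacher must survive many interleaved tasks, and the student may use what it learns in one task to attack another. We show that a lower bound for students is equivalent to the existence of a randomized teacher who knows the questions in advance, but whose earlier answers do not betray the later questions to any small circuit. Such teachers can be run side by side.

The notion is adapted from the non-signaling strategies used in the delegation of computation~\cite{krr}. We obtain it by minimax and sampling, as in Nisan's proof of Impagliazzo's hard-core lemma \cite{imp}. Kraj\'i\v{c}ek \cite{krapseudo} pointed out an obstacle to such arguments here: combining many students increases the number of rounds. We combine distinguishers instead, and this costs no rounds.

\section{Preliminaries}

We write $|x|$ for the binary length of $x$, $\langle x,y\rangle$ for Cantor's pairing, and $(p)_a$ for the $a$th entry of the sequence coded by $p$. Circuits may use constants, so fixing inputs does not increase size. In particular $S_L$ is non-decreasing.

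\subsection{The models $M$ and $M^*$}

Fix a $\PV$-structure $M\equiv\N$ and a proper elementary end extension $M^*$ of $M$. Such extensions exist, and can be taken conservative and minimal (\cite{gaif}; see also \cite[Theorem~14 and Proposition~15]{hm}). We work inside an arbitrary one. Every substructure $N$ with $M\subsetneq N\subseteq M^*$ is a proper end extension of $M$. It is {\em 1-elementary}, that is, it satisfies all universal sentences with parameters that hold in $M$. In particular $N\models\forall\PV$.

Since $M^*$ satisfies induction, the proper cut $M$ is not definable in $M^*$. So every definable subset of $M^*$ containing $M$ has an element outside $M$ ({\em overspill}).

A generator comes with a term $t_g$ and a quantifier-free formula $V_g$. A {\em witness for $(x,i,\beta)$} is a number $v<t_g(x)$ with $V_g(x,i,\beta,v)$. For $i\le|x|$ and $\beta<2$, a witness exists in $\N$ if and only if $\bit(g(x),i)=\beta$.

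\subsection{Short collection}

{\em Collection of length $r(|x|)$} is the scheme
$$
\forall i{\le}r(|x|)\ \exists y{<}x\ \varphi(z,i,y)\ \to\ \exists w\ \forall i{\le}r(|x|)\ \varphi(z,i,(w)_i)
$$
for quantifier-free $\varphi$. For non-decreasing $r$, other bounds on $y$ reduce to this form: enlarge $x$ and move the old bounds into $\varphi$. Sharply bounded collection is the case $r(n)=n$.

A {\em rate} is a non-decreasing function $r$ with $2\le r(n)=n^{o(1)}$ such that $x\mapsto r(|x|)$ is polynomial time. The scheme $\MAX_r$ says, for quantifier-free $\varphi$, that
$$
\{i\le r(|x|)\mid \exists y{<}x\ \varphi(z,i,y)\}
$$
has a maximum if it is non-empty. Over $\forall\PV$ it implies induction up to $r(|x|)$ for bounded existential (strict $\Sigma^b_1$) formulas. It also implies collection of length $r(|x|)$: maximize the $i$ for which there is a list of suitable $y$'s for $0,\ldots,i$.

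\section{Non-signaling teachers}

\subsection{Games}

For a non-empty sequence $\sigma$, let $\sigma^-$ be $\sigma$ without its last entry.

\begin{df}
A {\em $k$-round game} $G$, for $k\ge1$, consists of
\begin{enumerate}\itemsep=0pt
\item[--] a finite tree $T$ of sequences of numbers ({\em questions}), all of whose leaves have length $k$;
\item[--] for each $\sigma\in T$, a finite set $\Omega_\sigma$ of sequences of numbers ({\em correct answers}) of the same length as $\sigma$.
\end{enumerate}
We require $\Omega_\emptyset=\{\emptyset\}$, and $\omega^-\in\Omega_{\sigma^-}$ whenever $\sigma\ne\emptyset$ and $\omega\in\Omega_\sigma$. Put $\|G\|:=|T|+\lambda$, where $\lambda$ is the largest length of a question or an answer that occurs.
\end{df}

A {\em student} has one circuit for each round, computing the next question from the previous answers. Its size is the total size of these circuits. A {\em play} is a pair $(\sigma,\omega)$ with $\omega\in\Omega_\sigma$ in which every question is computed in this way. After a play whose $\sigma$ is not a leaf, the next question must lead to a child of $\sigma$. The student {\em wins} if no play reaches a leaf.

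\begin{df}
An {\em $s$-teacher} for $G$ is a family of probability distributions $\mu_\sigma$ on $\Omega_\sigma$, $\sigma\in T$, such that for all $\tau\neq\emptyset$ in $T$ and all single-output circuits $D$ of size $\le s$,
$$
\big|\,\E_{\omega\sim\mu_{\tau^-}}D(\omega)-\E_{\omega\sim\mu_\tau}D(\omega^-)\,\big|\le 1/s .
$$
\end{df}

\subsection{Duality}

\begin{thm}\label{thm:dual}
There is an absolute constant $\kappa\ge1$ such that for every game $G$ and every integer $s\ge\|G\|$:
\begin{enumerate}\itemsep=0pt
\item If $G$ has an $s^\kappa$-teacher, then no student of size $\le s$ wins $G$.
\item If no student of size $\le s^\kappa$ wins $G$, then $G$ has an $s$-teacher.
\end{enumerate}
\end{thm}

\begin{proof}
(1): fix a student of size $\le s$. For $\tau\ne\emptyset$ let $D_\tau$ take a sequence of answers to $\tau^-$ and test whether the student, given these answers, asks exactly the questions $\tau$. This circuit has size $s^{O(1)}\le s^\kappa$. Put $\pi_\emptyset:=1$ and $\pi_\tau:=\E_{\omega\sim\mu_\tau}D_\tau(\omega^-)$.

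Let $\sigma$ be an inner node and let $\tau$ range over its children. For $\omega\in\Omega_\sigma$, the sum $\sum_\tau D_\tau(\omega)$ is $1$ if $(\sigma,\omega)$ is a play, and $0$ otherwise. Hence
$$
\sum_\tau(\pi_\tau+s^{-\kappa})\ \ge\ \E_{\omega\sim\mu_\sigma}\sum_\tau D_\tau(\omega)\ =\ \pi_\sigma .
$$
Adding these inequalities over all inner nodes shows that the $\pi_\tau$ of the leaves sum to at least $1-(|T|-1)s^{-\kappa}>0$. So some play reaches a leaf.

\medskip

(2): assume there is no $s$-teacher. We construct a winning student of size $s^{O(1)}$. If some $\Omega_\sigma$ is empty, the student follows a fixed branch through $\sigma$. So assume that none is empty.

Consider the following finite zero-sum game. Player I chooses a tuple $(\omega_\sigma)_{\sigma\in T}$ with $\omega_\sigma\in\Omega_\sigma$. Player II chooses a node $\tau\neq\emptyset$ and a function $\pm D$, where $D$ is a circuit of size $\le s$, and receives
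$\pm\big(D(\omega_{\tau^-})-D(\omega_\tau^-)\big)$.
If a mixed strategy of I kept the expected payoff $\le 1/s$, its marginals would form an $s$-teacher. By the minimax theorem, II therefore has a mixed strategy with expected payoff $>1/s$ against every tuple.

Draw $2s^5$ independent samples from this strategy. By Hoeffding's inequality, their total payoff against a fixed tuple is $\le0$ with probability at most $e^{-s^3}$. There are at most $2^{\lambda k|T|}\le2^{s^3}$ tuples, so we can fix samples whose total payoff is positive against every tuple. Let $h_\tau$ be the sum of the functions $\pm D$ sampled with the node $\tau$. Let $h_\emptyset$ be the constant $0$, whose argument is ignored. For $\omega\in\Omega_\sigma$ put
$$
\Delta_\sigma(\omega):=\sum_{\tau\text{ child of }\sigma}h_\tau(\omega)\ -\ h_\sigma(\omega^-),
\qquad
\delta_\sigma:=\min_{\omega\in\Omega_\sigma}\Delta_\sigma(\omega).
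$$
The total payoff against a tuple is $\sum_\sigma\Delta_\sigma(\omega_\sigma)$. The $\omega_\sigma$ can be chosen independently of each other, so $\sum_\sigma\delta_\sigma>0$.

Let $a_\sigma$ be the sum of the $\delta_\tau$ over the subtree rooted at $\sigma$, and put $\Phi_\sigma:=h_\sigma+a_\sigma$. Then $\Phi_\emptyset$ is a positive constant, and for all $\omega\in\Omega_\sigma$,
\begin{equation}\label{eq:pot}
\sum_{\tau\text{ child of }\sigma}\Phi_\tau(\omega)
\ =\ \Delta_\sigma(\omega)-\delta_\sigma+\Phi_\sigma(\omega^-)\ \ge\ \Phi_\sigma(\omega^-).
\end{equation}
After a play $(\sigma,\omega)$ our student moves to the first child $\tau$ that maximizes $\Phi_\tau(\omega)$. By \eqref{eq:pot} and induction, every play satisfies $\Phi_\sigma(\omega^-)>0$. At a leaf the left side of \eqref{eq:pot} is $0$, so no play reaches a leaf.

The student evaluates $2s^5$ circuits of size $\le s$ and does arithmetic with integers of absolute value $O(s^6)$. So it has size $s^{O(1)}$.
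\end{proof}

\subsection{Products}

The {\em product} of $k$-round games $G_1,\ldots,G_l$ is the $k$-round game whose questions are pairs $\langle j,q\rangle$, read as ``ask $q$ in $G_j$''. A sequence $\sigma$ of at most $k$ such pairs is a node if, for each $j$, the subsequence $\sigma|j$ addressed to $G_j$ is a node of $G_j$. A sequence of answers is correct if each of the corresponding subsequences is.

\begin{thm}\label{thm:prod}
Let $G$ be the product of $G_1,\ldots,G_l$ and let $s\ge\|G\|$. If a student of size $\le s$ wins $G$, then a student of size $\le s^{\kappa^2}$ wins some $G_j$.
\end{thm}

\begin{proof}
Suppose not. As $\|G_j\|\le\|G\|$, Theorem~\ref{thm:dual}(2) gives an $s^\kappa$-teacher $\mu^j$ for each $G_j$. Define $\mu_\sigma$ by sampling independently from the $\mu^j_{\sigma|j}$ and interleaving the results.

Let the last question of $\tau$ be addressed to $G_j$. Then $\mu_\tau$ and $\mu_{\tau^-}$ use the same distributions for the other games. If a circuit violated the teacher condition at $\tau$, then by averaging we could fix the samples for the other games and obtain a circuit violating the condition for $\mu^j$ at $\tau|j$. So $\mu$ is an $s^\kappa$-teacher for $G$, contradicting Theorem~\ref{thm:dual}(1).
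\end{proof}

\section{Local witness models}

Fix a generator $g$ and a rate $r$. Except in Corollary~\ref{cor:coll}, only the constant rate $r=2$ is needed.

Let $B$ be a non-empty set of numbers of length $m+1$. In the $k$-round game $G^k(B)$ the first question is $0$, and every $x$ of length $m$ is a correct answer. The further questions are pairs $(i,\beta)$ with $i\le m$, subject to the condition that some $b\in B$ has $\bit(b,i)=\beta$ for all pairs asked. The correct answers to $(i,\beta)$ are the witnesses for $(x,i,\beta)$. Let $B_m$ be the set of all numbers of length $m+1$.

\begin{df}
Let $K:=r(n^c)^c$. The number $n$ is {\em $c$-hard} if no student of size $\le n^K$ wins a game $G^k(\{b\})$ with $k\le K$ and $n<|b|\le n^c$. It is {\em strongly $c$-hard} if no such student wins a game $G^k(B_m)$ with $k\le K$ and $n\le m<n^c$.

The hypothesis (H$_r$), respectively (H$^*_r$), says that for every $c$ all sufficiently large $n$ are $c$-hard, respectively strongly $c$-hard.
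\end{df}

Both notions of hardness become stronger as $c$ grows, and the second implies the first. Winning $G^{k+1}(\{b\})$ means solving $(\mathrm T_b)$ in $k$ rounds. So for $r=2$ we recover (H), and likewise (H$^*$).

\subsection{Proof of Theorem~\ref{thm:main}}

We list the elements of the model as a sequence $u_0,u_1,\ldots$ in which each term carries out one instruction. Let $F_0,F_1,\ldots$ enumerate the binary polynomial time functions by clocked machines. Fix a computable list $\iota_1,\iota_2,\ldots$ that contains each of the {\em instructions}
$$
\mathsf{con}(a),\quad\mathsf{fun}(a,j,l),\quad\mathsf{adv}(a,d),\quad\mathsf{pre}(j),\quad\mathsf{wit}(j,l),\quad\mathsf{max}(a,j,l)\qquad(a,d,j,l\in\N)
$$
exactly once. We arrange that the indices $j,l$ in $\iota_t$ are below $t$, and that $\mathsf{pre}(j)$ precedes every $\mathsf{wit}(j,l)$. Let $j^*$ be the position of $\mathsf{pre}(j)$.

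The following notions depend on numbers $n\ge2$ and $p$, and come in a {\em weak} and a {\em strong} version. In the strong version, an index $j$ is a {\em target} if $|u_j|>n$. In the weak version we also require that $j>0$ and that $\iota_j$ is an $\mathsf{adv}$ instruction. A sequence $(u_0,\ldots,u_e)$ is {\em admissible} if $u_0=2^n$ and each further $u_t$ obeys $\iota_t$ as follows.
\begin{enumerate}\itemsep=0pt
\item[--] $\mathsf{con}(a)$: $u_t=a$.
\item[--] $\mathsf{fun}(a,j,l)$: $u_t=F_a(u_j,u_l)$.
\item[--] $\mathsf{adv}(a,d)$: $u_t=(p)_a$ if $|(p)_a|\le n^d$; otherwise $u_t=0$.
\item[--] $\mathsf{pre}(j)$: $|u_t|=|u_j|-1$ if $j$ is a target; otherwise $u_t=0$.
\item[--] $\mathsf{wit}(j,l)$: $u_t$ is a witness for $(u_{j^*},u_l,\bit(u_j,u_l))$ if $j$ is a target and $u_l<|u_j|$; otherwise $u_t=0$.
\item[--] $\mathsf{max}(a,j,l)$: $u_t=0$ or $\score_t(u_t)>0$. Here the {\em score} $\score_t(\langle i,y\rangle)$ is $i+1$ if $i\le r(|u_j|)$, $y<u_j$ and $F_a(u_l,\langle i,y\rangle)=1$; otherwise it is $0$.
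\end{enumerate}
An admissible sequence is {\em complete} if $\score_t(u_{t'})\le\score_t(u_t)$ for all $t,t'\le e$ such that $\iota_t$ is a $\mathsf{max}$ instruction.

\begin{lem}\label{lem:finite}
For every $e$ there is $c$ such that, for all $p$ and all $c$-hard $n\ge c$, there is a complete sequence $(u_0,\ldots,u_e)$ in the weak sense. The same holds for strongly $c$-hard $n$ and the strong sense.
\end{lem}

\begin{proof}
In this proof constants may depend on $e,g,r$, but not on $n,p$. By induction on $t\le e$, there is a constant $d_0$ such that $|u_t|\le n^{d_0}$ in every admissible sequence. Put $\rho:=r(n^{d_0})$ and $k:=\rho^{3e}$. For large $n$ we have $k\le n$.

In the strong case let $\mathcal B$ consist of the $B_m$ with $n\le m<n^{d_0}$. In the weak case let it consist of $\{2^n\}$ and the singletons of those numbers of length $>n$ that are prescribed by the $\mathsf{adv}$ instructions among $\iota_1,\ldots,\iota_e$. Let $G$ be the product of $k$ copies of $G^k(B)$ for each $B\in\mathcal B$. Each node has $n^{O(1)}$ children, so $\|G\|\le n^{O(k)}$.

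We describe a student for $G$. It maintains an admissible sequence, initially $(2^n)$. In a {\em pass} it extends the sequence up to $u_e$:
\begin{enumerate}\itemsep=0pt
\item[--] For $\mathsf{pre}(j)$ with $j$ a target, it asks the first question of an unused copy of $G^k(B)$ with $u_j\in B$, and appends the answer.
\item[--] For $\mathsf{wit}(j,l)$ with $j$ a target and $u_l<|u_j|$, it asks $(u_l,\bit(u_j,u_l))$ in the copy that produced the current $u_{j^*}$, and appends the answer.
\item[--] For a $\mathsf{max}$ instruction it appends $0$. In all other cases it appends the prescribed value.
\end{enumerate}
If the result is complete, the student stops. Otherwise it picks $t,t'$ with $\score_t(u_{t'})>\score_t(u_t)$, replaces $u_t$ by $u_{t'}$, deletes all later terms, and begins a new pass. Whenever $u_j$ is replaced or deleted, $u_{j^*}$ is deleted, since $j<j^*$. So each copy is asked only about the bits of one number in its set $B$, and all questions are legal.

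The function $\score_t$ depends only on $u_0,\ldots,u_{t-1}$. Hence the vector of the scores $\score_t(u_t)$ increases lexicographically from pass to pass. Scores lie in $\{0,\ldots,\rho+1\}$, so there are at most $(\rho+2)^e\le\rho^{2e}$ passes and at most $e\rho^{2e}\le k$ questions. After stopping, the student spends any remaining rounds opening unused copies. With the values of the $\mathsf{adv}$ instructions hardwired, it has size $n^{O(1)}$.

A play that reaches a leaf yields a complete sequence. If there is no such play, Theorem~\ref{thm:prod} gives a constant $C$ and a student of size $\le n^{Ck}$ that wins some $G^k(B)$ with $B\in\mathcal B$. For $c\ge\max\{d_0,3e+C\}$ we have $r(n^c)^c\ge2^Ck\ge Ck$, so this contradicts the hardness of $n$.
\end{proof}

We pass to the model by overspill, as Kraj\'i\v{c}ek does for a single task in \cite{krapseudo}. For $n\in M^*\setminus M$ let
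$$
I_n:=\{y\in M^*\mid |y|\le n^d\text{ for some }d\in M\}.
$$

\begin{thm}\label{thm:strong}
Let $p\in M^*$ and $n\in M^*\setminus M$, and assume that, in $M^*$, $n$ is $c$-hard for all $c\in M$. Then there is a substructure $N\models\MAX_r$ with $M\cup\{2^n\}\subseteq N\subseteq I_n$ such that every $(p)_a\in I_n$ with $a\in M$ belongs to $N$, and is a value of $g$ in $N$ if its length exceeds~$n$.

If $n$ is strongly $c$-hard for all $c\in M$, we can also ensure that every element of $N$ of length $>n$ is a value of $g$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:finite} is a statement of arithmetic, so it holds in $M$. For $e\in M$ it provides some $c\in M$, and this $c$ works in $M^*$ by elementarity. As $n>c$, the model $M^*$ contains a complete sequence $(u_0,\ldots,u_e)$. By overspill it contains one with $e\notin M$. We use the strong version if $n$ is strongly hard. Set
$$
N:=\{u_t\mid t\in M\}.
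$$

By elementarity, an instruction with arguments in $M$ has its position in $M$. So the $\mathsf{con}$ instructions give $M\subseteq N$, and the $\mathsf{adv}$ instructions put the required $(p)_a$ into $N$. The $\mathsf{fun}$ instructions close $N$ under binary $\PV$-functions and hence, by pairing, under all $\PV$-functions. For $t\in M$, the length bound from the proof of Lemma~\ref{lem:finite} holds with an exponent in $M$. Thus $N\subseteq I_n$.

Let $j\in M$ be a target. Then $x:=u_{j^*}\in N$ has length $|u_j|-1$. Every $i\le|x|$ in $N$ equals $u_l$ for some $l\in M$, and $\mathsf{wit}(j,l)$ puts a witness for $(x,i,\bit(u_j,i))$ into $N$. So $u_j$ is a value of $g$.

For $\MAX_r$, let $\varphi$ be quantifier-free, and let $x=u_j$ and $z=u_l$ with $j,l\in M$. Choose $a\in\N$ such that $F_a(z,\langle i,y\rangle)=1$ expresses $\varphi(z,i,y)$, and let $\iota_t$ be $\mathsf{max}(a,j,l)$. If the set in $\MAX_r$ is non-empty in $N$, then some element of $N$ has positive score. By completeness, $u_t=\langle i,y\rangle$ has the largest score in $N$. Since $i,y\in N$, this $i$ is the required maximum.
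\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We argue under (H$_r$), respectively (H$_r^*$), and also obtain $N\models\MAX_r$.

As $R$ is infinite, it has in $M^*$ an element $b\notin M$. Then $n:=|b|-1\notin M$. For $c\in M$, the threshold in the hypothesis lies in $M$. So $n$ is $c$-hard, respectively strongly $c$-hard, for all $c\in M$.

Define $p$ in $M^*$ as follows. For each $a=\langle a_0,z\rangle<n$, let $((p)_{2a},(p)_{2a+1})$ be the lexicographically least pair $(y,w)$ with $|y|>n$ and $F_{a_0}(z,\langle y,w\rangle)=1$, or $(0,0)$ if there is none. Take $N$ from Theorem~\ref{thm:strong}. This gives (b).

Let $\psi(y)$ be a formula $\exists w{<}t(z,y)\,\varphi(z,y,w)$ with $\varphi$ quantifier-free and $z\in M$. Assume
\begin{equation}\label{eq:hit}
M^*\models\psi(y)\quad\text{for some }y\in I_n\text{ with }|y|>n.
\end{equation}
Choose $a_0\in\N$ such that $F_{a_0}(z,\langle y,w\rangle)=1$ expresses $w<t(z,y)\wedge\varphi(z,y,w)$. Then $a:=\langle a_0,z\rangle\in M$. By minimality $(p)_{2a}\in I_n$, and by the bound $t$ also $(p)_{2a+1}\in I_n$. So in $N$ the number $(p)_{2a}$ satisfies $\psi$ and is a value of $g$.

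The formula defining $R$ satisfies \eqref{eq:hit} with $y=b$. If $\psi$ defines an unbounded subset of $N$, then it holds in $N$ of some $y>2^n$. Being existential, it holds of this $y$ in $M^*$, so \eqref{eq:hit} is again satisfied. This gives (a).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hyp}}

For each $x$ and $i\le|x|$, let a {\em record} $\rec_i(x)$ be chosen, consisting of $\bit(g(x),i)$ and a witness for it. Call $g$ {\em $(k,S)$-unpredictable at $m$} if there is a distribution on the numbers $x$ of length $m$ such that
$$
\Big|\,\E\big[D\big(x,(\rec_j(x))_{j\in J}\big)\cdot(-1)^{\bit(g(x),i)}\big]\Big|\le1/S
$$
for all sets $J$ of fewer than $k$ positions, all $i<m$ outside $J$, and all circuits $D$ of size $\le S$. The next lemma is a variant of Kraj\'i\v{c}ek's counting of traces \cite{krajml}.

\begin{lem}\label{lem:unp}
For every $g$ there is a constant $C$ with the following property. Let $n\ge2$, $c\ge1$ and $K=r(n^c)^c$. If $g$ is $(K,n^{cCK})$-unpredictable at all $m$ with $n\le m<n^c$, then $n$ is strongly $c$-hard.
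\end{lem}

\begin{proof}
Put $S:=n^{cCK}$. Take a student of size $\le n^K$ for $G^k(B_m)$, where $k\le K$. Give it a random $x$ and answer it from the records. For $t<k$ let $\pi_t$ be the probability that its first $t$ pairs are all true of $g(x)$, so $\pi_0=1$.

For a legal sequence $\sigma$ of $t\ge1$ pairs, ending in $(i,\beta)$, let $E_\sigma$ be the event that the student asks $\sigma$ and the first $t-1$ pairs are true. These events are disjoint, and their probabilities sum to $\pi_{t-1}$. If $i=m$, or if $i$ occurs earlier in $\sigma$, then legality makes $(i,\beta)$ true on $E_\sigma$. Otherwise $E_\sigma$ is decided from $x$ and the records of the earlier positions by a circuit of size $n^K+Km^{O(1)}\le S$. In either case
$$
\Pr[E_\sigma\text{ and }\bit(g(x),i)=\beta]\ \ge\ \tfrac12\Pr[E_\sigma]-\tfrac1{2S}.
$$
With $\eta:=(2m+2)^K/S$ we get $\pi_t\ge(\pi_{t-1}-\eta)/2$, and so $\pi_t\ge2^{-t}-\eta$. For large $C$ this is positive, and the student does not win.
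\end{proof}

For fixed $c$, the bound $n^{cCK}$ is polynomial in $n$ if $r=2$. For every rate it is $2^{n^{o(1)}}$, and $K=n^{o(1)}$.

We apply this to two generators. In both, the leading bit of $g(x)$ is $1$ and has the witness~$0$. On the finitely many lengths $m=|x|$ that are too small for the construction, we put $g(x):=2^m$.

\paragraph{The Nisan-Wigderson generator}
Let $f$ be a Boolean function on strings in $\NP\cap\coNP$. Let $J_0,\ldots,J_{m-1}\subseteq\{0,\ldots,m-2\}$ be computable in time $m^{O(1)}$, of a common size $\ell\ge m^{\Omega(1)}$, and with pairwise intersections of size $O(\log m)$ \cite{nw}. Bit $i<m$ of $g(x)$ is $f(x|J_i)$, where $x|J_i$ lists the bits of $x$ in $J_i$. Witnesses are certificates for this value of $f$.

We say that $f$ has {\em hardness $h$} if, for large $\ell$, no circuit of size $\le h(\ell)$ agrees with $f$ on more than a fraction $1/2+1/h(\ell)$ of $\{0,1\}^\ell$. A hard bit of a one-way permutation gives such an $f$ with $h(\ell)=\ell^{\omega(1)}$.

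\begin{lem}\label{lem:nw}
If $f$ has hardness $\ell^{\omega(1)}$, then this generator satisfies \textup{(H$^*$)}. If $f$ has hardness $2^{\ell^{\Omega(1)}}$, then it satisfies \textup{(H$^*_r$)} for every rate $r$.
\end{lem}

\begin{proof}
This is the argument of \cite{nw}. Choose $\rec_j(x)$ depending only on $x|J_j$, and let $x$ be uniform. Fix the bits of $x$ outside $J_i$. Each record with $j\ne i$ now depends on $O(\log m)$ bits and can be looked up in a table. So a circuit $D$ of size $\le h(\ell)/2$ becomes a circuit $D'$ in $x|J_i$ of size $h(\ell)/2+m^{O(1)}<h(\ell)$. Hardness, applied to $D'$, its negation and the two constants, gives $|\E[D'\cdot(-1)^f]|\le2/h(\ell)$. Thus $g$ is $(k,h(\ell)/2)$-unpredictable at large $m$, for all $k$. Apply Lemma~\ref{lem:unp}.
\end{proof}

\paragraph{The parity generator}
Let $f$ be the characteristic function of $L\in\NP\cap\coNP$. Given $m$, let $q$ be the least prime $\ge m^{1/3}$, and let $\ell:=\lfloor m^{1/4}\rfloor$. For large $m$ we have $q^2\ell<m/2$. Split the lowest $q^2\ell$ bits of $x$ into blocks $z_P<2^\ell$, indexed by the points $P\in\mathbb F_q^2$. Let $Q_0,\ldots,Q_{m-1}\subseteq\mathbb F_q^2$ be the graphs of the first $m$ polynomials of degree $\le2$ over $\mathbb F_q$. Each has $q$ points, and any two share at most two. For $i<m$ set
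$$
\bit(g(x),i):=\bigoplus_{P\in Q_i}f(z_P).
$$
A witness lists the values $f(z_P)$, $P\in Q_i$, with certificates. So $g$ applies $f$ blockwise and then a linear generator of the kind studied in \cite{abrw}.

\begin{lem}\label{lem:par}
Let $m$ be large and $S\ge m$. If $S_L(\ell)>S^\kappa+1$, then the parity generator is $(q/2,S)$-unpredictable at $m$.
\end{lem}

\begin{proof}
Consider the 2-round game in which the student first receives any $z<2^\ell$ and then asks a bit $\beta$. The second question has the correct answer $0$ if $f(z)=\beta$, and no correct answer otherwise. A winning student computes $1-f$. So Theorem~\ref{thm:dual}(2) gives an $S$-teacher.

Its two leaves give distributions $\nu_0,\nu_1$, with $\nu_\beta$ supported on the $z<2^\ell$ with $f(z)=\beta$, such that $|\E_{\nu_0}D-\E_{\nu_1}D|\le2/S$ for all $D$ of size $\le S$. For $\nu:=(\nu_0+\nu_1)/2$ this says
\begin{equation}\label{eq:nu}
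\big|\E_{z\sim\nu}[D(z)(-1)^{f(z)}]\big|\le1/S .
\end{equation}

Draw the blocks of $x$ independently from $\nu$ and fix its other bits. Choose $\rec_j(x)$ depending only on the blocks in $Q_j$. If $|J|<q/2$ and $i\notin J$, then some $P\in Q_i$ lies in no $Q_j$ with $j\in J$. Fix all blocks except $z_P$. The records for $J$ become constant, and bit $i$ becomes $f(z_P)$ or its negation. Now apply \eqref{eq:nu} and average.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
$1\Rightarrow2$ is clear. For $3\Rightarrow1$, the parity generator of $L$ satisfies (H$^*$) by Lemmas~\ref{lem:unp} and~\ref{lem:par}.

$2\Rightarrow3$: let $L:=\{\langle x,i\rangle\mid i\le|x|,\ \bit(g(x),i)=1\}$. Then $L\in\NP\cap\coNP$. Suppose that $S_L(\ell)\le\ell^d$ for some $d$ and infinitely many $\ell$. For large such $\ell$, a circuit of size $n^{O(1)}$ computes $g$ on length $n:=\lfloor\ell/3\rfloor$. By counting, some $b$ of length $n+1$ is outside $\im(g)$. Comparing $g(x)$ with $b$ solves $(\mathrm T_b)$ in one round, contradicting (H).
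\end{proof}

\subsection{Two corollaries}

\begin{cor}\label{cor:io}
Assume $\NP\cap\coNP\not\subseteq\Ppoly$. Then there is a generator $g$ such that every $M\equiv\N$ has a proper 1-elementary end extension in which all sufficiently large elements are values of $g$. In particular, Kraj\'i\v{c}ek's conjecture, as a scheme with arbitrary parameters, is consistent with $\forall\PV$.
\end{cor}

\begin{proof}
Let $g$ be the parity generator of some $L\in(\NP\cap\coNP)\setminus\Ppoly$, and let $r=2$. Fix $c$. For every $d$ there are arbitrarily large $\ell_0$ with $S_L(\ell_0)>\ell_0^d$. Put $n:=\ell_0^4$. Then $S_L(\lfloor m^{1/4}\rfloor)>n^{d/4}$ for all $m\ge n$, as $S_L$ is non-decreasing. If $d$ and $\ell_0$ are large enough, $n$ is strongly $c$-hard by Lemmas~\ref{lem:unp} and~\ref{lem:par}.

So for every $c$ there is a strongly $c$-hard $n>c$. Apply this in $M^*$ to some $c\notin M$, and use Theorem~\ref{thm:strong}.
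\end{proof}

\begin{cor}\label{cor:coll}
Let $g$ be the parity generator of a set with $S_L(\ell)\ge2^{\ell^{\Omega(1)}}$, or the Nisan-Wigderson generator of a function of hardness $2^{\ell^{\Omega(1)}}$. For every rate $r$, the model of Theorem~\ref{thm:main}\textup{(b)} can be chosen to satisfy collection and strict $\Sigma^b_1$-induction of length $r(|x|)$.
\end{cor}

\begin{proof}
By Lemmas~\ref{lem:unp}--\ref{lem:par}, $g$ satisfies (H$^*_r$). So the proof of Theorem~\ref{thm:main} gives $N\models\MAX_r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limits}}

For (a) and (b), let $g$ be a parity generator that satisfies (H$^*$); it exists by the proof of Theorem~\ref{thm:hyp}. Let $R$ be the set of $y$ of large length $m+1$ for which the system
$$
\bigoplus_{P\in Q_i}\xi_P=\bit(y,i)\qquad(i\le q^2)
$$
has no solution over $\mathbb F_2$. Then $R\in\P$ and $R\cap\im(g)=\emptyset$. There are more equations than unknowns, so Gaussian elimination finds an element of $R$ of any large length $m+1$ in time $m^{O(1)}$. Hence $R$ is unbounded in every model of $\forall\PV$.

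\begin{proof}[Proof of \textup{(a)}]
Collection of length $|x|^\epsilon$ implies sharply bounded collection, by replacing $x$ with a polynomially longer number. As in \cite[Remark~16]{hm}, a local witness model with this scheme contains $x$, some $y\in R$ of length $|x|+1$, and one list of witnesses for all $(x,i,\bit(y,i))$, $i\le|x|$. A $\PV$-function finds a faulty entry in any alleged such list. That it does so is a true universal sentence, a contradiction.
\end{proof}

This argument applies to every parity generator, so the lengths $|x|^{o(1)}$ in Corollary~\ref{cor:coll} cannot be increased to $|x|^\epsilon$.

\begin{proof}[Proof of \textup{(b)}]
A {\em table for $u$} lists all bits of $g(u)$ with witnesses. Tables can be checked in polynomial time. Choose a rational $\delta\in(0,1)$ such that, for large $m$, every $u$ of length $\le m^\delta$ has a table of length $\le m/4$.

Among the positions in $[m/2,m-1)$, which $g$ does not read, reserve a {\em flag} of one bit, a {\em $u$-field} of $\lfloor m^\delta\rfloor$ bits and a {\em $w$-field} of $\lfloor m/4\rfloor$ bits. For large $m=|x|$, obtain $g'(x)$ from $g(x)$ by two changes. The $u$-field is copied from $x$. The flag is $1$ if and only if the flag of $x$ is $1$ and the $w$-field of $x$ is a table for the $u$-field of $x$. These {\em special} bits are computable in polynomial time, and we give them the witness $0$. The other bits keep their witnesses. For small $m$ let $g'(x):=g(x)$.

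We check (H) for $g'$. Given $b$ and $x$, let $\hat x$ result from $x$ by copying the flag and the $u$-field from $b$, and writing a fixed table for this $u$-field into the $w$-field. Then $g'(\hat x)$ agrees with $b$ on the special positions. Elsewhere it has the same bits and witnesses as $g(x)$. So a student solving $(\mathrm T_b)$ for $g'$ yields one for $g$, with polynomial overhead and no more rounds: run it on $\hat x$ and answer its special questions by~$0$.

Suppose that $N\models\forall\PV$ satisfies the conjecture for $g'$ over $N$. The set $R$ is also disjoint from $\im(g')$, since $q^2<m/2$. It is unbounded in $N$, so some $y\in R$ is a value of $g'$ in $N$, say at $x$. The numbers with flag $1$ and $u$-field $x$ also form an unbounded set, defined with the parameter $x$. So one of them, $y'$, is a value of $g'$, say at $x'$.

The special bits computed from $x'$ agree with those of $y'$. Otherwise a $\PV$-function would find a position in $N$ where they differ, and this position has no witness. Hence the $w$-field of $x'$ is a table for $x$. From $x$, $y$ and this table, a $\PV$-function computes $g'(x)$ and a position $i\le|x|$ where it differs from $y$. That there is no witness for $(x,i,\bit(y,i))$ in this situation is a true universal sentence. This contradicts the choice of $x$.
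\end{proof}

\begin{proof}[Proof of \textup{(c)}]
Now let $g$ be any generator, and let $R\in\NP$ be any infinite set disjoint from $\im(g)$. We split $R$ by delayed diagonalization \cite{ladner}. As $R$ is decidable, there is a time-constructible $h$ such that $h(m)\ge2^{2^m}$ and $R$ has an element with length in $[m,h(m))$, for every $m$. Put $n_0:=0$ and $n_{k+1}:=h(n_k)$. The index $k(y)$ with $n_{k(y)}\le|y|<n_{k(y)+1}$ is computable in polynomial time. So
$$
R_j:=\{y\in R\mid k(y)\equiv2j \bmod 4\}\qquad(j=0,1)
$$
are infinite sets in $\NP$.

Suppose that $y\le y'$ lie in different sets $R_j$. Then $k(y')\ge k(y)+2$, so $|y'|>2^y$. For $|x|=|y|-1$, exhaustive search computes $g(x)$ in time $2^{|x|^{O(1)}}$, which is polynomial in $|y'|$. So a $\PV$-function of $x,y,y'$ finds $i\le|x|$ such that $(x,i,\bit(y,i))$ has no witness. This is a true universal sentence. Hence no model of $\forall\PV$ has values of $g$ in both $R_0$ and $R_1$.
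\end{proof}

\begin{rem}\label{rem:or}
A model for all infinite $R\in\NP$ is derived in \cite[Corollary~18]{hm} from a hypothesis ($\vee$H). For two tasks, of arbitrary large lengths $n_0,n_1$, it demands size $(n_0+n_1)^d$ of any student that solves one of them. As stated, this fails for every generator: take $n_1=2^{n_0}$ and $d=2$, and solve the first task by table lookup. For polynomially related lengths, ($\vee$H) follows from (H) by Theorem~\ref{thm:prod}.
\end{rem}

\section{Conclusion}

A lower bound for a single student-teacher task extends to many interleaved tasks. As a result, worst-case circuit hardness in $\NP\cap\coNP$ suffices to make a generator onto, from some point on, in an end extension of any model of true arithmetic.

The parity generator also shows the limits of such consistency results as evidence for a particular generator. It is eventually onto in our models, although its true range misses an infinite set in $\P$. A construction of local witness models with sharply bounded collection must therefore use some property of $g$ beyond (H) and (H$^*$).

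\paragraph{Questions}
The main question remains whether the Nisan-Wigderson generator has local witness models with sharply bounded collection. Corollary~\ref{cor:coll} reaches every rate $|x|^{o(1)}$, and any length $|x|^\epsilon$ would prove the conjecture.

Our models contain witnesses for the bits of $g(x)$ at the chosen preimages $x$. Can they be made to contain such witnesses for all $x$? Finally, does Corollary~\ref{cor:io} hold under the uniform assumption $\P\neq\NP\cap\coNP$?

\end{document}
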